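\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cen}{Cen}

\begin{document}

\title[The fixed point property in $L_1$ and Ces\`aro spaces]{On the fixed point property in $L_1$ and in Ces\`aro function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fixed point property, nonexpansive mapping, renorming, $L_1$-space, Ces\`aro function space}
\subjclass[2020]{47H10, 46B03, 46E30, 46L52}

\begin{abstract}
We show that $L_1[0,1]$ can be renormed to have the fixed point property for nonexpansive mappings on closed bounded convex sets. The same is true of $L_1(\mu)$ for every $\sigma$-finite measure $\mu$ and of every Ces\`aro function space $C_{p,w}$, $1\leqslant p<\infty$. The new norms are explicit lattice norms, arbitrarily close to the original ones. They are obtained from a fixed point theorem for convex modulars. That theorem also yields renormings of separable stable uniformly monotone function lattices and of noncommutative $L_1$-spaces with a finite trace. Finally, it shows that a variable Lebesgue space with a bounded exponent $p(\cdot)>1$ has the fixed point property in its own norm, whether it is reflexive or not.
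\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \emph{fixed point property} (FPP) if every nonexpansive selfmap of a nonempty closed bounded convex subset has a fixed point. The space $L_1[0,1]$ fails this property in two different ways. In 1981 Alspach \cite{Al} found a fixed point free isometry of a weakly compact convex set, whose orbits oscillate. In 1997 Dowling and Lennard \cite{DL} used sequences whose mass concentrates on small sets to show that no nonreflexive subspace of $L_1[0,1]$ has the FPP. Its reflexive subspaces do have the FPP by a theorem of Maurey \cite{Ma}, and according to the recent preprint \cite{OA} so do all reflexive spaces. The classical Ces\`aro function spaces fail the FPP, as was proved by Astashkin and Maligranda \cite{AM}.

The FPP depends on the norm. Dowling, Lennard and Turett \cite{DLT} showed that no equivalent norm on $\ell_\infty$, or on $\ell_1(\Gamma)$ with $\Gamma$ uncountable, has it. In 2008 Lin \cite{Lin} constructed an equivalent norm on $\ell_1$ with the FPP, and so obtained the first nonreflexive example. This left the question whether $L_1[0,1]$ can be renormed in the same way. Hern\'andez-Linares and Jap\'on \cite{HJ} renormed the subspaces of $L_1$ whose unit ball is relatively compact in measure, and treated noncommutative analogues in \cite{HJ2}. Together with Lennard \cite{HJL} they renormed the whole space so that all \emph{affine} nonexpansive maps have fixed points. Dom\'inguez Benavides and Jap\'on \cite{DJ} found nonreflexive Nakano sequence spaces with the FPP, and characterized the variable Lebesgue spaces with the fixed point property for weakly compact sets. As far as we know, the question for $L_1[0,1]$ has remained open.

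In this paper we answer it affirmatively. For instance, the Luxemburg norm
\begin{equation}\label{example}
\|f\|=\inf\Big\{\lambda>0:\int_0^1\sqrt{1+|f(t)|^2/\lambda^2}\,dt\leqslant 2\Big\}
\end{equation}
is equivalent to the norm of $L_1[0,1]$ and has the FPP. A similar formula works in every Ces\`aro function space $C_{p,w}$.

The dual of $C_{p,w}$ was described by Kami\'nska and Kubiak \cite{KK}. They show that the norm of a functional is determined by its essential $\Psi$-concave majorant. Thus the Ces\`aro norm is a supremum of weighted $L_1$-norms with $\Psi$-concave weights, and masses concentrated on disjoint small sets add up through their primitives. In \cite{KK} this is the reason why slices have diameter $2$. Similar features appear in our construction. Composing the norm with a smooth, strictly convex, asymptotically linear function keeps the addition rule for concentrated masses, but makes oscillation costly. Norming weights, which in $C_{p,w}$ are $\Psi$-concave, then linearize the resulting modular. In $L_1$ the weights are constant and only the addition rule is left.

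Section 2 contains the fixed point argument in an abstract form. It uses asymptotic centers in the manner of Edelstein \cite{Ed}. The idea of moving a nearly optimal approximate fixed point sequence slightly towards a given point comes from Lin \cite{Lin}. Two further steps are needed here. We \emph{produce} approximate fixed point sequences that converge in measure, instead of assuming compactness. We also move two such sequences in turn, so that the first order costs of the two moves cancel.

The main theorem, on $L_1$ and $C_{p,w}$, is proved in section 3. In section 4 we treat stable lattices, variable Lebesgue spaces and noncommutative $L_1$-spaces. The last section collects several consequences.

Scalars may be real or complex. We fix a free ultrafilter on $\N$. The symbols $\lim_n$ and $\lim_m$ always denote limits along it, while arrows and $\liminf$ have their usual meaning.

A \emph{Banach function lattice} $E$ is a Banach ideal of measurable functions on a $\sigma$-finite measure space $(\Omega,\mu)$ which contains a function positive a.e. Convergence \emph{in measure} refers to a probability measure $\nu$ equivalent to $\mu$. It is well known that norm convergence in $E$ implies convergence in measure, so bounded subsets of $E$ are bounded in measure. We use the \emph{Fatou property} in the following form: an a.e.\ limit $f$ of a bounded sequence $(f_n)\subset E$ lies in $E$, and $\|f\|_E\leqslant\liminf\|f_n\|_E$.

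\section{A fixed point theorem for convex modulars}

In this section $X$ is a Banach space. We fix a Hausdorff linear topology $\tau$ on $X$ which is weaker than the norm topology and is given by a translation invariant metric $d$. The word ``bounded'' refers to the norm.

By a \emph{modular} we mean a convex function $\rho:X\to[0,\infty)$ such that $\rho(0)=0$, $\rho(\lambda x)=\rho(x)$ for $|\lambda|=1$, $\rho$ is bounded on bounded sets, and the set $\{\rho\leqslant1\}$ is bounded. A modular is Lipschitz on bounded sets, and
\[
\|x\|_\rho=\inf\{\lambda>0:\rho(x/\lambda)\leqslant1\}
\]
is an equivalent norm with closed unit ball $\{\rho\leqslant 1\}$.

\begin{Definition}\label{regular}
A modular $\rho$ is called \emph{regular} if the following conditions hold.
\begin{enumerate}[{\rm(A)}]
\item Every bounded $\tau$-Cauchy sequence has a $\tau$-limit in $X$.
\item If $(x_n)$, $(y_n)$ are bounded and $\rho(x_n)+\rho(y_n)-2\rho(\frac{x_n+y_n}2)\to0$, then $x_n-y_n\to0$ in $\tau$.
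\item For all $M,\epsilon>0$ there is $\delta=\delta(M,\epsilon)>0$ such that
\[
\liminf\rho(x+a_n)\geqslant\rho(x)+\delta
\]
whenever $\|x\|\leqslant M$, $a_n\to0$ in $\tau$, and $\epsilon\leqslant\|a_n\|\leqslant M$ for large $n$.
\item If $x\in X$ and $(a_n)$, $(b_m)$ are bounded $\tau$-null sequences, then
\[
\lim_n\lim_m\rho(x+a_n+b_m)=\lim_m\lim_n\rho(x+a_n+b_m).
\]
\item For all $g\in X$ and $M>0$ the function
\[
S(t)=\sup\{\rho(x+tg)+\rho(x-tg)-2\rho(x):\|x\|\leqslant M,\ \rho(x)\geqslant1/2\}
\]
is $o(t)$ as $t\to0^+$.
\end{enumerate}
\end{Definition}

Condition (C) is a version of the uniform Kadec--Klee property in measure studied by Lennard \cite{Le}. Condition (D) is a weak form of stability in the sense of Krivine and Maurey \cite{KM}, and (E) is a form of uniform G\^ateaux smoothness.

None of these conditions is affected by an equivalent renorming. For the rest of the section we assume that $\rho$ is regular and that $\|\cdot\|=\|\cdot\|_\rho$. By continuity $\rho=1$ on the unit sphere. Hence, if $M\geqslant1$ and $L$ is a Lipschitz constant of $\rho$ on the ball of radius $M$, then for $\|x\|\leqslant M$,
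\begin{equation}\label{compare}
\rho(x)\leqslant1\iff\|x\|\leqslant1,\qquad |\rho(x)-1|\leqslant L\,\big|\|x\|-1\big|.
\end{equation}

\begin{Lemma}\label{closed}
If $\|x_n\|\leqslant B$ for all $n$ and $x_n\to x$ in $\tau$, then $\|x\|\leqslant B$.
\begin{proof}
We may assume that $B=1$ and that the sequence $\|x_n-x\|$ converges. If its limit is $0$ the claim is clear. Otherwise (C) gives $\rho(x)\leqslant\liminf\rho(x_n)\leqslant1$.
\end{proof}
\end{Lemma}

Let $C\subset X$ be nonempty, closed, bounded and convex, and let $T:C\to C$ be nonexpansive. We call $K\subset C$ \emph{invariant} if it is nonempty, closed and convex and $T(K)\subset K$. By the contraction principle, every invariant set contains a sequence $y=(y_n)$ with $\|Ty_n-y_n\|\to0$. For such a sequence put
\[
\varphi_y(z)=\lim_n\|y_n-z\|,\qquad z\in C.
\]
This function is convex and continuous, and $\varphi_y(Tz)\leqslant\varphi_y(z)$. Consequently each nonempty set $\{z\in K:\varphi_y(z)\leqslant r\}$, with $K$ invariant, is again invariant. Its norm diameter is at most $2r$.

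\begin{Definition}
A sequence $(y_n)$ is \emph{centered} in an invariant set $K$ if $\|Ty_n-y_n\|\to0$ and there are invariant sets $K\supset K_1\supset K_2\supset\dots$ with $y_n\in K_n$ and $\diam_d K_n\to0$. Its $\tau$-limit, which exists by {\rm(A)}, is called a \emph{center} of $K$. The set of centers of $K$ is denoted by $\Cen K$.
\end{Definition}

A center need not belong to $C$. Note that subsequences of centered sequences are centered, and that a sequence centered in $K$ is centered in every larger invariant set.

\begin{Lemma}\label{exist}
Every invariant set $K$ contains a centered sequence.
\begin{proof}
Take $x=(x_n)\subset K$ with $\|Tx_n-x_n\|\to0$. Let $r=\inf_K\varphi_x$ and
\[
K_j=\{z\in K:\varphi_x(z)\leqslant r+1/j\}.
\]
These sets are invariant and decrease. We claim that $\diam_dK_j\to0$, that is, $u_j-v_j\to0$ in $\tau$ for any choice of $u_j,v_j\in K_j$.

If $r=0$ then even $\|u_j-v_j\|\to0$. Let $r>0$. The values of $\varphi_x$ at $u_j$, $v_j$ and $(u_j+v_j)/2$ lie in $[r,r+1/j]$. So there is $n_j$ such that the distances from $x_{n_j}$ to these three points differ from $r$ by at most $2/j$. Put $u_j'=(x_{n_j}-u_j)/r$ and $v_j'=(x_{n_j}-v_j)/r$. By (\ref{compare}), each of $\rho(u_j')$, $\rho(v_j')$ and $\rho((u_j'+v_j')/2)$ tends to $1$. Now (B) gives $u_j'-v_j'\to0$ in $\tau$, and the claim follows.

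It remains to choose $y_j\in K_j$ with $\|Ty_j-y_j\|\leqslant1/j$.
\end{proof}
\end{Lemma}

\begin{Lemma}\label{centers}
For every $\eta>0$ there are an invariant set $K$ and a point $Y_0\in\Cen C$ such that $\|Z-Y_0\|\leqslant\eta$ for all $Z\in\Cen K$.
\begin{proof}
Let $B>0$ be a bound for the norm on $C$. By Lemmas \ref{closed} and \ref{exist}, the set $\Cen C$ is nonempty and lies in the ball of radius $B$. Choose $Y_0\in\Cen C$ with
\[
\rho(Y_0)+\delta(2B,\eta)>\sup\{\rho(Z):Z\in\Cen C\},
\]
and let $(K_j)$ be the invariant sets associated with a centered sequence converging to $Y_0$.

Suppose that each $K_j$ has a center $Z_j$ with $\|Z_j-Y_0\|>\eta$. Both $Z_j$ and $Y_0$ lie in the $\tau$-closure of $K_j$, so $Z_j\to Y_0$ in $\tau$. By (C),
\[
\liminf\rho(Z_j)\geqslant\rho(Y_0)+\delta(2B,\eta).
\]
This is impossible since $Z_j\in\Cen C$. Hence one of the sets $K_j$ can be taken as $K$.
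\end{proof}
\end{Lemma}

For an invariant set $K$ define
\[
R(K)=\inf\{\varphi_y(z): y\text{ is centered in }K,\ z\in K\}.
\]
Clearly $R(K')\geqslant R(K)$ if $K'\subset K$.

\begin{Lemma}\label{radius}
\begin{enumerate}[{\rm(a)}]
\item If $T$ has no fixed point, then $R(K)>0$ for some invariant set $K$.
\item If $(y_n)$ is centered in $K$ and has $\tau$-limit $Y$, then $\liminf\|y_n-Y\|\geqslant R(K)/2$.
\end{enumerate}
\begin{proof}
(a) If $R(K)=0$, then $K$ has invariant subsets of arbitrarily small norm diameter, namely sublevel sets of suitable functions $\varphi_y$. If this were so for every $K$, we would obtain a decreasing sequence of invariant sets with diameters tending to $0$. Their only common point would be fixed by $T$.

(b) Passing to a subsequence, we may assume that $\|y_n-Y\|$ converges to its lower limit $s$. Then $R(K)\leqslant\varphi_y(y_m)\leqslant s+\|y_m-Y\|\to2s$.
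\end{proof}
\end{Lemma}

We can now prove the result of this section.

\begin{Theorem}\label{criterion}
If $\rho$ is a regular modular on $X$, then $(X,\|\cdot\|_\rho)$ has the fixed point property.
\begin{proof}
Suppose that $T:C\to C$ as above has no fixed point. By Lemma \ref{radius}(a) we may replace $C$ by an invariant subset and assume that $R_0=R(C)>0$.

We first fix the parameters. Let $B=\sup_{x\in C}\|x\|$ and $M=8B/R_0$. Since $R_0\leqslant2B$, we have $M\geqslant4$. Let $L$ be a Lipschitz constant of $\rho$ on the ball of radius $M$, and let $\delta=\delta(M,1/3)$. By Lemma \ref{centers} there are an invariant set $K$ and a point $Y_0$, $\|Y_0\|\leqslant B$, such that
\begin{equation}\label{near}
\|Z-Y_0\|\leqslant\frac{\delta R_0}{2L}\qquad\text{for all }Z\in\Cen K.
\end{equation}
Put $R=R(K)\geqslant R_0$. Fix $x_0\in K$ and let $g=(Y_0-x_0)/R$. Applying (E) to $g$ and $M$, choose $t\in(0,1/2)$ with $S(2t)\leqslant t\delta$. Finally choose $0<\epsilon<t\delta/(4L)$.

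By the definition of $R$ there is a sequence $y=(y_n)$, centered in $K$, for which the set
\[
K'=\{x\in K:\varphi_y(x)\leqslant(1+\epsilon)R\}
\]
is nonempty, and so invariant. By Lemma \ref{exist} there is a sequence $z=(z_m)$ centered in $K'$. Let $Y,Z\in\Cen K$ be the $\tau$-limits of $y$ and $z$, and put
\[
v=\frac{Y-Z}R,\qquad a_n=\frac{y_n-Y}R,\qquad b_m=\frac{Z-z_m}R .
\]
Then $(y_n-z_m)/R=v+a_n+b_m$. The vectors $v$, $a_n$, $b_m$, $g$, $(Y-x_0)/R$ and $(Z-x_0)/R$ have norm at most $M/4$. Therefore every argument of $\rho$ below lies in the ball of radius $M$.

The sequences $(a_n)$ and $(b_m)$ are $\tau$-null. For $u\in X$ and $\alpha,\beta\in[0,1]$ we can define, by (D),
\[
F(u,\alpha,\beta)=\lim_m\lim_n\rho(u+\alpha a_n+\beta b_m)=\lim_n\lim_m\rho(u+\alpha a_n+\beta b_m).
\]
The function $F$ is jointly convex. Write $F_0=F(v,1,1)$. We need four estimates.

First, $R\leqslant\varphi_y(z_m)\leqslant(1+\epsilon)R$ for every $m$. By (\ref{compare}),
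\[
1\leqslant\lim_n\rho(v+a_n+b_m)\leqslant1+L\epsilon .
\]
The right inequality bounds $F_0$, and the left one allows us to use (E). Thus
\begin{equation}\label{upper}
F_0\leqslant1+L\epsilon,\qquad F(v+2tg,1,1)+F(v-2tg,1,1)\leqslant2F_0+t\delta .
\end{equation}

Second, by Lemma \ref{radius}(b) we have $\|a_n\|,\|b_m\|\geqslant1/3$ for large $n$ and $m$. Applying (C) to the inner limit in each of the two formulas for $F$, we get
\[
F(v,1,0)\leqslant F_0-\delta,\qquad F(v,0,1)\leqslant F_0-\delta .
\]
By convexity,
\begin{equation}\label{gain}
F(v,1,1-2t)\leqslant F_0-2t\delta,\qquad F(v,1-2t,1)\leqslant F_0-2t\delta .
\end{equation}

Third, the point $z_m'=(1-t)z_m+tx_0$ belongs to $K$, so $\varphi_y(z_m')\geqslant R$. Since
\[
\frac{y_n-z_m'}R=v+t\,\frac{Z-x_0}R+a_n+(1-t)b_m,
\]
it follows from (\ref{compare}) that $F(v+t(Z-x_0)/R,1,1-t)\geqslant1$. By (\ref{near}), the vector $(Z-x_0)/R$ is within $\delta/(2L)$ of $g$. Hence
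\begin{equation}\label{lower1}
F(v+tg,1,1-t)\geqslant1-t\delta/2 .
\end{equation}

Fourth, the point $y_n'=(1-t)y_n+tx_0$ belongs to $K$, and $z$ is centered in $K$. So $\varphi_z(y_n')\geqslant R$. We have
\[
\frac{y_n'-z_m}R=v-t\,\frac{Y-x_0}R+(1-t)a_n+b_m .
\]
Taking now the limit in $m$ first, we obtain in the same way
\begin{equation}\label{lower2}
F(v-tg,1-t,1)\geqslant1-t\delta/2 .
\end{equation}

We add (\ref{lower1}) and (\ref{lower2}), and use the convexity of $F$ together with (\ref{upper}) and (\ref{gain}). This gives
\begin{align*}
2-t\delta&\leqslant\tfrac12\big(F(v+2tg,1,1)+F(v,1,1-2t)\big)\\
&\qquad+\tfrac12\big(F(v-2tg,1,1)+F(v,1-2t,1)\big)\\
&\leqslant2F_0+\tfrac12t\delta-2t\delta\leqslant2+2L\epsilon-\tfrac32t\delta .
\end{align*}
So $t\delta\leqslant4L\epsilon$, contrary to the choice of $\epsilon$.
\end{proof}
\end{Theorem}

\section{Renormings of $L_1$ and of Ces\`aro function spaces}

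Let $I=(0,l)$, $0<l\leqslant\infty$, and $1\leqslant p<\infty$. Let $w$ be a positive measurable function on $I$ such that $\Psi(x)=\int_x^lw(t)^p\,dt$ is finite for all $x\in I$. The \emph{Ces\`aro function space} $C_{p,w}$ consists of the measurable functions $f$ on $I$ for which
\[
\|f\|_{C_{p,w}}=\big\|H|f|\big\|_p<\infty,\qquad\text{where }\ Hf(x)=w(x)\int_0^xf(t)\,dt .
\]
It is a Banach function lattice with the Fatou property \cite[Section 3]{KK}. The classical spaces $Ces_p$, $1<p<\infty$, correspond to $w(x)=1/x$. By Fubini's theorem $C_{1,w}=L_1(\Psi(t)\,dt)$.

We single out three properties which these spaces share with $L_1$. Here $E'$ denotes the K\"othe dual of $E$.

\begin{Definition}
Let $E$ be a Banach function lattice.
\begin{enumerate}[{\rm(i)}]
\item $E$ is \emph{uniformly monotone} if for all $M,\epsilon>0$ there is $\delta>0$ such that $\|f+g\|_E\geqslant\|f\|_E+\delta$ whenever $f,g\geqslant0$, $\|f\|_E\leqslant M$ and $\|g\|_E\geqslant\epsilon$.
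\item $E$ is \emph{positively stable} if
\[
\lim_n\lim_m\|f_n+g_m\|_E=\lim_m\lim_n\|f_n+g_m\|_E
\]
for all bounded sequences $f_n,g_m\geqslant0$.
\item $E$ has \emph{uniformly continuous weights} if there is a uniformly continuous map $P\mapsto\omega_P$ from $\{P\geqslant0:\|P\|_E=1\}$ into the unit ball of $E'$ such that $\omega_P\geqslant0$ and $\int\omega_PP\,d\mu=1$.
\end{enumerate}
\end{Definition}

A space is called \emph{stable} if the equality in (ii) holds for all bounded sequences. Krivine and Maurey \cite{KM} proved that $L_p$ is stable for $1\leqslant p<\infty$, and that so is $L_p(X)$ whenever $X$ is stable.

\begin{Lemma}\label{cesaro}
The spaces $L_1(\mu)$ and $C_{p,w}$, $1\leqslant p<\infty$, are uniformly monotone and positively stable, and have uniformly continuous weights.
\begin{proof}
The norm of $L_1(\mu)$ is additive on nonnegative functions, and we can take $\omega_P=1$. This also covers $C_{1,w}$.

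Let $E=C_{p,w}$ with $1<p<\infty$, and let $q=p/(p-1)$. For $f,g\geqslant0$ we have $\|f+g\|_E=\|Hf+Hg\|_p$. So positive stability follows from the stability of $L_p$. The same formula gives $\|f+g\|_E^p\geqslant\|f\|_E^p+\|g\|_E^p$, whence (i) holds with $\delta=(M^p+\epsilon^p)^{1/p}-M$.

For $P\geqslant0$ with $\|P\|_E=1$ define
\[
\omega_P(t)=\int_t^lw(x)\,(HP(x))^{p-1}\,dx,\qquad t\in I .
\]
This is finite by H\"older's inequality. The quotient $\omega_P'(t)/\Psi'(t)=(\int_0^tP)^{p-1}$ is nondecreasing, so $\omega_P$ is one of the $\Psi$-concave functions which describe the dual norm in \cite{KK}. As in that paper, Fubini's theorem gives
\[
\int_I\omega_Pf=\int_I(HP)^{p-1}Hf,\qquad f\in E .
\]
Since $\|(HP)^{p-1}\|_q=1$, we get $\|\omega_P\|_{E'}\leqslant1$ and $\int_I\omega_PP=1$. For another normalized $Q\geqslant0$ we also get
\[
\|\omega_P-\omega_Q\|_{E'}\leqslant\|(HP)^{p-1}-(HQ)^{p-1}\|_q .
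\]
For $p\leqslant2$ the right side is at most $\|HP-HQ\|_p^{p-1}$. For $p\geqslant2$ it is at most $(p-1)2^{p-2}\|HP-HQ\|_p$, by the mean value theorem and H\"older's inequality. As $\|HP-HQ\|_p\leqslant\|P-Q\|_E$, property (iii) follows.
\end{proof}
\end{Lemma}

The next lemma turns pointwise strict convexity into convergence in measure.

\begin{Lemma}\label{strict}
Let $\Theta(\zeta,s)$ be a finite function, measurable in $\zeta\in\Omega$ and strictly convex in the scalar variable $s$. Let $(x_n)$, $(y_n)$ be bounded in measure. If
\[
\Delta_n=\tfrac12\Theta(\cdot,x_n)+\tfrac12\Theta(\cdot,y_n)-\Theta\big(\cdot,\tfrac{x_n+y_n}2\big)\to0
\]
in measure, then $x_n-y_n\to0$ in measure.
\begin{proof}
Given $0<\eta<L$, let $\kappa(\zeta)$ be the minimum of
\[
\tfrac12\Theta(\zeta,s)+\tfrac12\Theta(\zeta,s')-\Theta\big(\zeta,\tfrac{s+s'}2\big)
\]
over $|s|,|s'|\leqslant L$ with $|s-s'|\geqslant\eta$. The function $\kappa$ is measurable and positive, and
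\[
\nu\{|x_n-y_n|\geqslant\eta\}\leqslant\nu\{|x_n|>L\}+\nu\{|y_n|>L\}+\nu\{\Delta_n\geqslant\kappa\}.
\]
The last term tends to $0$. The other two are small, uniformly in $n$, when $L$ is large.
\end{proof}
\end{Lemma}

Until the end of this section $E$ is a uniformly monotone Banach function lattice with the Fatou property, and $\tau$ is the topology of convergence in measure.

Such a lattice is order continuous. Indeed, if $f_n\downarrow0$ in $E$, then the norms $\|f_n\|_E$ converge. By uniform monotonicity $(f_n)$ is Cauchy, and its limit must be $0$. It follows that the dominated convergence theorem holds in $E$: if $|f_n|\leqslant f\in E$ and $f_n\to0$ in measure, then $\|f_n\|_E\to0$.

Fix $e\in E$ with $e>0$ a.e., and put
\[
\Phi(f)=\sqrt{e^2+|f|^2}-e,\qquad\rho_e(f)=\|\Phi(f)\|_E,\qquad f\in E .
\]
The map $\Phi$ is pointwise convex, $|f|-e\leqslant\Phi(f)\leqslant|f|$, and $|\Phi(f)-\Phi(g)|\leqslant|f-g|$. Hence $\rho_e$ is a $1$-Lipschitz modular and
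\begin{equation}\label{equiv}
\|f\|_E-\|e\|_E\leqslant\rho_e(f)\leqslant\|f\|_E .
\end{equation}

\begin{Lemma}\label{AD}
If $E$ is positively stable, then $\rho_e$ satisfies {\rm(A)--(D)}.
\begin{proof}
Condition (A) follows from the completeness of convergence in measure and the Fatou property.

To prove (B), let $(x_n)$, $(y_n)$ be as in that condition. Put $u_n=(x_n+y_n)/2$ and $\Delta_n=\frac12\Phi(x_n)+\frac12\Phi(y_n)-\Phi(u_n)\geqslant0$. Then
\[
\|\Phi(u_n)+\Delta_n\|_E\leqslant\tfrac12\rho_e(x_n)+\tfrac12\rho_e(y_n)=\|\Phi(u_n)\|_E+o(1).
\]
Uniform monotonicity gives $\|\Delta_n\|_E\to0$, and Lemma \ref{strict} applies.

Next, for all $x,a\in E$,
\[
\big|\Phi(x+a)-\Phi(x)-|a|\big|\leqslant\min\{2|a|,\ 2|x|+e\}.
\]
By dominated convergence we obtain the following addition rule of Brezis--Lieb type (cf.\ \cite{BL}): if $(a_n)\subset E$ tends to $0$ in measure, then
\begin{equation}\label{add}
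\big\|\Phi(x+a_n)-\Phi(x)-|a_n|\big\|_E\to0 .
\end{equation}
Together with uniform monotonicity this gives (C).

Finally let $(a_n)$, $(b_m)$ be as in (D). Using (\ref{add}) twice,
\begin{align*}
\lim_n\lim_m\rho_e(x+a_n+b_m)&=\lim_n\lim_m\big\|\Phi(x+a_n)+|b_m|\big\|_E\\
&=\lim_n\lim_m\big\|\Phi(x)+|a_n|+|b_m|\big\|_E .
\end{align*}
The same computation applies with the order of limits reversed. So (D) follows from positive stability.
\end{proof}
\end{Lemma}

\begin{Lemma}\label{smooth}
If $E$ has uniformly continuous weights, then $\rho_e$ satisfies {\rm(E)}.
\begin{proof}
Fix $g\in E$ and let $t>0$ satisfy $t\|g\|_E\leqslant1/4$. For $x\in E$ with $\rho_e(x)\geqslant1/2$ put
\[
P=\Phi(x),\qquad P_\pm=\Phi(x\pm tg),\qquad D=P_++P_--2P .
\]
The function $s\mapsto\sqrt{e^2+|s|^2}$ is convex and $1$-Lipschitz, and its Hessian is bounded by $1/e$. Hence
\[
|P_\pm-P|\leqslant t|g|,\qquad 0\leqslant D\leqslant t\min\{2|g|,\ t|g|^2/e\}.
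\]
By dominated convergence $\|D\|_E=o(t)$, uniformly in $x$.

We have $\|P_\pm\|_E\geqslant1/4$, so the functions $P_\pm/\|P_\pm\|_E$ are at distance at most $16t\|g\|_E$. Let $\omega_\pm$ be their weights. Then $\|\omega_+-\omega_-\|_{E'}\to0$ as $t\to0^+$, again uniformly in $x$. Therefore
\begin{align*}
\|P_+\|_E+\|P_-\|_E&=\int\omega_+P_++\int\omega_-P_-\\
&=\int\omega_+(P+D)+\int\omega_-P+\int(\omega_--\omega_+)(P_--P)\\
&\leqslant2\|P\|_E+\|D\|_E+t\|g\|_E\|\omega_+-\omega_-\|_{E'}\\
&=2\rho_e(x)+o(t).\qedhere
\end{align*}
\end{proof}
\end{Lemma}

Lemmas \ref{cesaro}, \ref{AD} and \ref{smooth}, inequality (\ref{equiv}) and Theorem \ref{criterion} combine to give our main result.

\begin{Theorem}\label{main}
Let $E=L_1(\mu)$ with $\mu$ $\sigma$-finite, or $E=C_{p,w}$ with $1\leqslant p<\infty$. More generally, let $E$ be a uniformly monotone, positively stable Banach function lattice with the Fatou property and with uniformly continuous weights. Then for every $e\in E$ with $e>0$ a.e.\ the formula
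\[
\|f\|_e=\inf\Big\{\lambda>0:\Big\|\sqrt{e^2+|f|^2/\lambda^2}-e\Big\|_E\leqslant1\Big\}
\]
defines a lattice norm on $E$ such that
\[
\|f\|_e\leqslant\|f\|_E\leqslant(1+\|e\|_E)\|f\|_e,\qquad f\in E,
\]
and the space $(E,\|\cdot\|_e)$ has the fixed point property.
\end{Theorem}

For $E=L_1[0,1]$ and $e=1$ we obtain the norm (\ref{example}).

\section{Stable lattices, variable exponents and noncommutative spaces}

For separable lattices the assumption on weights can be dropped, if we do not insist on a lattice norm. We use the familiar smoothing by infimal convolution with a Hilbertian norm.

\begin{Theorem}\label{stable}
Let $E$ be a separable, uniformly monotone, positively stable Banach function lattice with the Fatou property. For every $\epsilon>0$ there is a $(1+\epsilon)$-equivalent norm on $E$ with the fixed point property.
\begin{proof}
Let $c=\epsilon/2$. Choose $e>0$ a.e.\ with $\|e\|_E\leqslant c$, and write $\rho=\rho_e$. Choose a compact operator $J:\ell_2\to E$ with dense range and $\|J\|^2\leqslant c$. Define
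\[
\sigma(x)=\inf\{\rho(x-Jh)+\|h\|^2:h\in\ell_2\},\qquad x\in E .
\]
Since $\rho$ is $1$-Lipschitz, the infimum may be restricted to $\|h\|\leqslant\|J\|$. It is attained, by the weak compactness of this ball and the compactness of $J$. The function $\sigma$ is a $1$-Lipschitz modular and $\|x\|_E-2c\leqslant\sigma(x)\leqslant\|x\|_E$. By Theorem \ref{criterion} it suffices to show that $\sigma$ is regular. By Lemma \ref{AD}, $\rho$ satisfies (A)--(D), and (A) does not depend on the modular.

(B) Let $h_n$, $k_n$ be minimizers for $x_n$, $y_n$. Put $x_n'=x_n-Jh_n$ and $y_n'=y_n-Jk_n$. Then
\begin{multline*}
\sigma(x_n)+\sigma(y_n)-2\sigma\big(\tfrac{x_n+y_n}2\big)\\
\geqslant\rho(x_n')+\rho(y_n')-2\rho\big(\tfrac{x_n'+y_n'}2\big)+\tfrac12\|h_n-k_n\|^2 .
\end{multline*}
If the left side tends to $0$, then $\|h_n-k_n\|\to0$ and $x_n'-y_n'\to0$ in measure. Hence $x_n-y_n\to0$ in measure.

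(C) Let $h_n$ be a minimizer for $x+a_n$. Pass to a subsequence along which $\sigma(x+a_n)$ tends to its lower limit and $h_n\to h$ weakly. Then $Jh_n\to Jh$ in norm and $\|Jh\|_E\leqslant c$. Let $\delta$ be the constant in (C) for $\rho$, with $M$ replaced by $M+c$. Then
\[
\liminf\sigma(x+a_n)\geqslant\rho(x-Jh)+\delta+\|h\|^2\geqslant\sigma(x)+\delta .
\]

(D) The set $\{(Jh,\|h\|^2):\|h\|\leqslant\|J\|\}$ is totally bounded. So $\sigma$ is a uniform limit of minima of finitely many functions of the form $x\mapsto\rho(x-Jh)+\|h\|^2$. Each of these functions satisfies the equality in (D). That equality is preserved by finite minima and by uniform limits.

(E) If $h$ is a minimizer for $x$, then testing $\sigma(x\pm tJk)$ with $h\pm tk$ gives
\[
\sigma(x+tJk)+\sigma(x-tJk)-2\sigma(x)\leqslant2t^2\|k\|^2 .
\]
For arbitrary $g\in E$ we get $S(t)\leqslant2t^2\|k\|^2+2t\|g-Jk\|_E$ for all $k\in\ell_2$. Since $J$ has dense range, $S(t)=o(t)$.
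\end{proof}
\end{Theorem}

In the next case no renorming is needed. Recall that the norm of the variable Lebesgue space $L^{p(\cdot)}(\mu)$ with a bounded exponent is $\|\cdot\|_\rho$, where $\rho(f)=\int_\Omega|f|^{p(\cdot)}\,d\mu$.

\begin{Theorem}\label{variable}
Let $\mu$ be $\sigma$-finite and let $p(\cdot)$ be measurable with $1<p(\cdot)\leqslant p_+<\infty$ a.e. Then $L^{p(\cdot)}(\mu)$ has the fixed point property.
\begin{proof}
Write $p$ for $p(\cdot)$. We have $\min\{1,\|f\|^{p_+}\}\leqslant\rho(f)\leqslant\max\{1,\|f\|^{p_+}\}$, so $\rho$ is a modular. We show that it is regular for convergence in measure. Condition (A) follows from Fatou's lemma, and (B) from Lemma \ref{strict}.

For the next two conditions we follow \cite{BL}. For each $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$ and $p_+$, such that
\[
\big||x+a|^p-|a|^p\big|\leqslant\eta|a|^p+C_\eta|x|^p .
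\]
Let $(a_n)$ be bounded and tend to $0$ in measure. The functions
\[
\Big(\big||x+a_n|^p-|a_n|^p-|x|^p\big|-\eta|a_n|^p\Big)^+
\]
tend to $0$ in measure and are dominated by $(C_\eta+1)|x|^p$. Integrating, and then letting $\eta\to0$, we get $\rho(x+a_n)-\rho(a_n)\to\rho(x)$. This gives (C). It also shows that both iterated limits in (D) equal $\rho(x)+\lim_n\rho(a_n)+\lim_m\rho(b_m)$.

Finally let $0<t\leqslant1$. The expression $|x+tg|^p+|x-tg|^p-2|x|^p$ is at most $2t^p|g|^p$ where $p\leqslant2$, and at most $p_+^2t^2(|x|+|g|)^p$ where $p\geqslant2$. Thus
\[
\frac{\rho(x+tg)+\rho(x-tg)-2\rho(x)}t\leqslant2\int_\Omega t^{p-1}|g|^p\,d\mu+p_+^2\,t\,\rho(|x|+|g|).
\]
Since $p>1$ a.e., the right side tends to $0$ as $t\to0^+$, uniformly for $x$ in bounded sets. This is (E).
\end{proof}
\end{Theorem}

Let now $\M$ be a von Neumann algebra with a faithful normal tracial state $\tr$. We use three standard facts \cite{Ne,FK}. The algebra of measurable operators is complete for the metrizable topology of convergence in measure. The closed balls of $L_1(\M)$ are closed in this topology. H\"older's inequality holds for all positive exponents.

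\begin{Theorem}\label{nc}
For $c>0$ let $\rho(x)=\tr\big((c^2+x^*x)^{1/2}\big)-c$. Then $\|\cdot\|_\rho$ is a $(1+c)$-equivalent norm on $L_1(\M)$ with the fixed point property.
\begin{proof}
For $x\in L_1(\M)$ put
\[
h_x=(c^2+x^*x)^{1/2},\qquad \xi_x=\binom{c}{x},\qquad u_x=\xi_xh_x^{-1}.
\]
We regard columns and rows as $2\times2$ matrices over $\M$ completed by zeros, and we use the nonnormalized matrix trace. The column $u_x$ is bounded, $u_x^*u_x=1$, and $\rho(x)=\|\xi_x\|_1-c$. Hence $\rho$ is a $1$-Lipschitz modular with $\|x\|_1-c\leqslant\rho(x)\leqslant\|x\|_1$. We show that it is regular for convergence in measure. Condition (A) follows from the facts recalled above.

(B) Let $z=(x+y)/2$ and $\Delta=\rho(x)+\rho(y)-2\rho(z)$. Since $u_z^*\xi_z=h_z$ and $2\xi_z=\xi_x+\xi_y$,
\[
\Delta=\big(\tr h_x-\operatorname{Re}\tr(u_z^*\xi_x)\big)+\big(\tr h_y-\operatorname{Re}\tr(u_z^*\xi_y)\big),
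\]
and both terms are nonnegative. Twice the first term equals $\|(u_x-u_z)h_x^{1/2}\|_2^2$. By H\"older's inequality,
\[
\|\xi_x-u_zh_x\|_1\leqslant(2\Delta\tr h_x)^{1/2}.
\]
The row $r=(-z,\ c)$ satisfies $ru_z=0$ and $r\xi_x=c(x-z)$. Therefore
\[
c\|x-z\|_{1/2}=\|r(\xi_x-u_zh_x)\|_{1/2}\leqslant(c+\|z\|_1)(2\Delta\tr h_x)^{1/2}.
\]
This gives (B), since convergence in $L_{1/2}$ implies convergence in measure.

(C) and (D). We recall a known argument, valid for any finite trace. Let $(a_n)$ be a bounded sequence in $L_1$ tending to $0$ in measure, and let $v\in L_1$. Choose $\epsilon_n\to0$ so slowly that the spectral projections $P_n$ of $|a_n|$ and $Q_n$ of $|a_n^*|$ corresponding to $(\epsilon_n,\infty)$ have traces tending to $0$. Then
\[
\|a_n-Q_na_nP_n\|_1\to0,\qquad\|v-(1-Q_n)v(1-P_n)\|_1\to0 .
\]
The two compressions have orthogonal left supports and orthogonal right supports, so their $L_1$-norms add. Hence $\|v+a_n\|_1-\|a_n\|_1\to\|v\|_1$. Applying this in the matrix algebra with $v=\xi_x$, we get
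\[
\rho(x+a_n)-\|a_n\|_1\to\rho(x).
\]
Both conditions follow, as in the preceding proof.

(E) Let $g\in\M$ and $h=h_x$. By H\"older's inequality,
\[
\|\xi_{x\pm tg}\|_1\leqslant\tfrac12\Big\|u_xh^{1/2}\pm t\binom0g h^{-1/2}\Big\|_2^2+\tfrac12\tr h .
\]
We add these two inequalities and use the parallelogram law and $h\geqslant c$. The result is
\[
\rho(x+tg)+\rho(x-tg)-2\rho(x)\leqslant t^2\|gh^{-1/2}\|_2^2\leqslant t^2\|g\|_2^2/c .
\]
Since $\M$ is dense in $L_1(\M)$ and $\rho$ is Lipschitz, (E) holds for every $g\in L_1(\M)$.
\end{proof}
\end{Theorem}

\section{Final conclusions}

The FPP passes to closed subspaces. Hence Theorem \ref{main} removes the compactness assumption from the result of \cite{HJ} quoted in the introduction.

\begin{Corollary}
Every Banach space isomorphic to a closed subspace of $L_1(\mu)$, with $\mu$ $\sigma$-finite, can be renormed to have the fixed point property. This applies in particular to the Hardy space $H^1$ of the disc and to the Sobolev spaces $W^{k,1}(U)$, where $U\subset\mathbb{R}^n$ is open.
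\end{Corollary}

For arbitrary measures we obtain a complete answer.

\begin{Corollary}
Let $\mu$ be any measure. The space $L_1(\mu)$ can be renormed to have the fixed point property if and only if it contains no isomorphic copy of $\ell_1(\Gamma)$ with $\Gamma$ uncountable.
\begin{proof}
The condition is necessary, because no equivalent norm on such a space $\ell_1(\Gamma)$ has the FPP \cite{DLT}.

Conversely, take a maximal family of sets of finite positive measure whose pairwise intersections are null. Their normalized indicator functions span $\ell_1(\Gamma)$, where $\Gamma$ indexes the family. So the family is countable. By maximality every integrable function vanishes a.e.\ outside its union, which is $\sigma$-finite. Now Theorem \ref{main} applies.
\end{proof}
\end{Corollary}

The spaces $Ces_p$ fail the FPP in their own norm \cite{AM}. Choosing $e$ of small norm in Theorem \ref{main}, we see that an arbitrarily small change of the norm removes this failure.

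\begin{Corollary}
For $1<p<\infty$ and every $\epsilon>0$, the spaces $Ces_p[0,1]$ and $Ces_p[0,\infty)$ have $(1+\epsilon)$-equivalent lattice norms with the fixed point property.
\end{Corollary}

\begin{Corollary}
For $1\leqslant p,q<\infty$ the space $L_p([0,1];L_q[0,1])$ can be renormed to have the fixed point property.
\begin{proof}
This separable lattice has the Fatou property, and it is stable by \cite{KM}. With $r=\max\{p,q\}$, the reverse Minkowski inequality gives $\|f+g\|^r\geqslant\|f\|^r+\|g\|^r$ for $f,g\geqslant0$. So the lattice is uniformly monotone, and Theorem \ref{stable} applies.
\end{proof}
\end{Corollary}

A variable Lebesgue space on $[0,1]$ whose exponent has essential infimum $1$ is not reflexive (see \cite{DJ}). Theorem \ref{variable} therefore gives the following example.

\begin{Corollary}
The space $L^{p(\cdot)}[0,1]$ with $p(t)=1+t$ is not reflexive and has the fixed point property in its Luxemburg norm.
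\end{Corollary}

Conditions (C) and (D) both fail for the natural modulars on $c_0$. Our method does not decide whether $c_0$ can be renormed to have the fixed point property.

\begin{thebibliography}{99}

\bibitem{Al} D. E. Alspach, \emph{A fixed point free nonexpansive map}, Proc. Amer. Math. Soc. \textbf{82} (1981), 423--424.

\bibitem{AM} S. V. Astashkin and L. Maligranda, \emph{Ces\`aro function spaces fail the fixed point property}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4289--4294.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{DJ} T. Dom\'inguez Benavides and M. A. Jap\'on, \emph{Fixed point properties and reflexivity in variable Lebesgue spaces}, J. Funct. Anal. \textbf{280} (2021), 108896.

\bibitem{DL} P. N. Dowling and C. J. Lennard, \emph{Every nonreflexive subspace of $L_1[0,1]$ fails the fixed point property}, Proc. Amer. Math. Soc. \textbf{125} (1997), 443--446.

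\bibitem{DLT} P. N. Dowling, C. J. Lennard and B. Turett, \emph{Reflexivity and the fixed-point property for nonexpansive maps}, J. Math. Anal. Appl. \textbf{200} (1996), 653--662.

\bibitem{Ed} M. Edelstein, \emph{The construction of an asymptotic center with a fixed-point property}, Bull. Amer. Math. Soc. \textbf{78} (1972), 206--208.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{HJ} C. A. Hern\'andez-Linares and M. A. Jap\'on, \emph{A renorming in some Banach spaces with applications to fixed point theory}, J. Funct. Anal. \textbf{258} (2010), 3452--3468.

\bibitem{HJ2} C. A. Hern\'andez-Linares and M. A. Jap\'on, \emph{Renormings and the fixed point property in non-commutative $L_1$-spaces}, Nonlinear Anal. \textbf{74} (2011), 3091--3098.

\bibitem{HJL} C. A. Hern\'andez-Linares, M. A. Jap\'on and C. Lennard, \emph{Renormings and fixed point property in non-commutative $L_1$-spaces II: affine mappings}, Nonlinear Anal. \textbf{75} (2012), 5357--5361.

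\bibitem{KK} A. Kami\'nska and D. Kubiak, \emph{On the dual of Ces\`aro function space}, Nonlinear Anal. \textbf{75} (2012), 2760--2773.

\bibitem{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem{Le} C. Lennard, \emph{A new convexity property that implies a fixed point property for $L_1$}, Studia Math. \textbf{100} (1991), 95--108.

\bibitem{Lin} P.-K. Lin, \emph{There is an equivalent norm on $\ell_1$ that has the fixed point property}, Nonlinear Anal. \textbf{68} (2008), 2303--2308.

\bibitem{Ma} B. Maurey, \emph{Points fixes des contractions de certains faiblement compacts de $L^1$}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. VIII, \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem{Ne} E. Nelson, \emph{Notes on non-commutative integration}, J. Funct. Anal. \textbf{15} (1974), 103--116.

\bibitem{OA} OpenAI, \emph{Fixed points of nonexpansive maps in reflexive Banach spaces}, preprint (2026), \texttt{github.com/openai/math}.

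\end{thebibliography}

\end{document}
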